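\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EA}{\textnormal{EA}}
\newcommand{\negl}{\textnormal{negl}}
\newcommand{\name}{\textnormal{name}}
\newcommand{\ar}{\textnormal{ar}}

\title{Pseudorandom Finite Models from Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Dreier and Tucker-Foltz proved that a deterministic polynomial-time algorithm
    can produce graphs and relational structures that look random to first order
    and least fixed point logic. Their proof combines perfect hash families and
    universal sets with a tournament that exists by the probabilistic method and
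    is found by exhaustive search. We give a short proof that replaces these
    ingredients with division with remainder and the pigeonhole principle. The
    resulting structures satisfy more extension axioms, and each of their tuples
    can be evaluated in polylogarithmic time.
\end{abstract}

\section{Introduction}\label{secIntro}

To a fixed logical sentence, almost all large finite structures look alike. This is the content of the zero-one laws for first order logic (FO)~\cite{Fagin} and least fixed point logic (LFP)~\cite{BGK}. Both laws come from the \emph{$k$-extension axioms}, which require that every possible way of attaching one more element to $k$ given elements occurs in the structure. Coin flips produce a model of these axioms with overwhelming probability. It is less clear how to write one down without coins.

Dreier and Tucker-Foltz~\cite{DTF} cast this as a question about pseudorandomness, with a sentence in the role of the adversary. Their first main theorem \cite[Theorem~12]{DTF} says that, for graphs and for every relational signature, one deterministic polynomial-time algorithm fools all FO and LFP sentences, even sentences with access to nonuniform advice. They obtain it by building $n$-element models of the $k$-extension axioms for $k$ up to a constant multiple of $\log\log n$ \cite[Theorems~8 and~9]{DTF}.

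In this paper we give a simpler proof of these three statements. We do not revisit the classification of pseudorandom transductions in~\cite{DTF}. It uses the construction only as a black box, so ours can be substituted there.

\subsection{Earlier constructions of existentially-closed structures}

Finite graphs that satisfy extension axioms are called \emph{existentially closed}, and are surveyed by Bonato~\cite{Bonato}. The classical examples are Paley graphs~\cite{BEH,BT}, whose analysis depends on character sum estimates. Even-Zohar, Farber, and Mead~\cite{EFM} carry this approach over to simplicial complexes. Blass and Rossman~\cite{BR} give an elementary construction of graphs whose vertices are binary matrices, and Naor, Nussboim, and Tromer~\cite{NNT} study efficiently computable huge graphs with the first order properties of random graphs. More recently, Fiuk~\cite{Fiuk} used hash functions to derandomize a model construction for the guarded fragment. The extension property there is relative to a prescribed family of types, and concerns tuples shorter than the maximum arity.

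For arbitrary signatures and growing $k$, the construction of Dreier and Tucker-Foltz works as follows. Each element receives a hash function from $[n]$ to $[k]$ and an atomic type. It uses the first to recognize other elements and the second to decide which tuples it forms with them. The hash functions (or, for graphs, universal sets) come from a theorem of Naor, Schulman, and Srinivasan~\cite{NSS}. Since different entries of a tuple may disagree, the right to decide is assigned by a tournament in which any $k$ vertices are dominated by another vertex. The search for this tournament takes time doubly exponential in~$k$.

\subsection{Residues instead of tournaments}

Our observation is that disagreements do not have to be settled. If each element takes an interest in only a small fraction of the universe, then we can choose the extension element so that the $k$ given elements all ignore it.

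For graphs, the idea fits in a paragraph. Let $L=k^2+k+1$. Label each vertex of $[n]$ with a small modulus $q\ge L$ and a list of at most $k$ residues, so that every label is carried by $L$ consecutive integers. A vertex \emph{points to} all vertices whose residue modulo its modulus is on its list. Join two vertices if at least one points to the other. Suppose we want a vertex whose neighborhood in a $k$-set $S$ is a given subset $S'$. Choose $q$ so that the elements of $S$ have distinct residues, and take $L$ consecutive vertices labeled with $q$ and the residues of $S'$. At most $k$ of them lie in $S$, and the vertices of $S$ point to at most $k^2$ of them. Any remaining one is the vertex we want.

The same count works in every signature (Theorem~\ref{thmStructure}). The only other ingredient is that an integer $D$ has a non-divisor of size $O(\log D)$, which we prove in a few lines. Because nothing has to be searched for, $k$ improves from order $\log\log n$ to order $\log n/\log\log n$ for graphs, and to order $(\log n)^{1/(r-1)}$ for maximum arity $r\ge3$. For signatures with $r\ge4$ and large $n$, it is within an additive $1$ of what any $n$-element structure can achieve (Observation~\ref{obsOptimal}).

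Several parts of this argument are borrowed. Labeling elements with a hash function and an atomic type is from~\cite{DTF}. The closest precedent for our choice of extension element is the work of Blass and Rossman~\cite{BR}. There, too, each vertex encodes a test on other vertices, and many vertices encode the same test, which leaves room to adapt the extension vertex to the tests of the given ones. Separating a few integers by a small modulus is a standard hashing technique~\cite{FKS}, and the passage from extension axioms to logic is classical~\cite{Fagin,BGK,KV}. Our contribution is to make the tests sparse on every interval, so that a single pigeonhole argument handles all arities.

\section{Preliminaries}\label{secPrelim}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base $2$. The notation $\negl(n)$ stands for a function that tends to zero faster than every inverse polynomial. Implicit constants may depend on the signature.

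\subsection{Models and logics}

A \emph{signature} $\sigma$ is a finite nonempty set of relation symbols $R$, each with an arity $\ar(R)\ge1$. All structures are finite. A \emph{$t$-hypergraph}, for $t\ge2$, is a family of $t$-element sets of vertices, regarded as a symmetric $t$-ary relation. Graphs are the case $t=2$. In a \emph{random} $\sigma$-structure or $t$-hypergraph on $[n]$, an independent fair coin decides each tuple of each relation, or each hyperedge, respectively.

LFP extends FO by an operator for least fixed points. We need just one textbook fact about it, the soundness of the pebble game.

\begin{theorem}[{see \cite{KV} and \cite[Chapter 11]{Libkin}}]\label{thmPebble}
    For every \textnormal{LFP} sentence $\varphi$ there is a $k\ge1$ with the following property. Let $\mathcal I$ be a nonempty family of partial isomorphisms between two finite structures, closed under restriction. Suppose that every member of $\mathcal I$ of size less than $k$ can be extended within $\mathcal I$ to cover any given element of either structure. Then the two structures agree on $\varphi$.
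\end{theorem}

\subsection{Model-theoretic pseudorandomness}

We use the definition from~\cite{DTF}, specialized to deterministic constructions. Write $(\mathbb A,\mathbb X)$ for the disjoint union of two structures, over the union of their signatures. Let $\mathbb A_n$ be a $\sigma$-structure on $[n]$ for each $n$, and let $\mathbb B_n$ be a random one. The sequence $(\mathbb A_n)$ is \emph{pseudorandom} for a logic if
\[
    \Pr\bigl[(\mathbb A_n,\mathbb X_n)\text{ and }(\mathbb B_n,\mathbb X_n)\text{ disagree on }\varphi\bigr]=\negl(n)
\]
for every sequence of \emph{advice structures} $\mathbb X_n$ over a common signature and every sentence $\varphi$ of that logic over the combined signature. As $\mathbb A_n$ is not random, the left side equals the absolute difference of the two acceptance probabilities. In~\cite{DTF} the advice $\mathbb X_n$ has $n$ elements, but we will not need any bound on its size. The same definition applies to graphs and hypergraphs.

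\section{Extension Axioms and Pseudorandom Structures}\label{secConstruction}

We first fix notation for the ways in which a new element $v_0$ can be attached to elements $v_1,\dots,v_k$.

\begin{definition}\label{defEA}
    A \emph{$k$-atom} over $\sigma$ is a pair $(R,(i_1,\dots,i_a))$, where $R\in\sigma$ has arity $a$, the indices lie in $\{0,\dots,k\}$, and at least one index is $0$. The number of $k$-atoms is
    \[
        b(k):=\sum_{R\in\sigma}\bigl((k+1)^{\ar(R)}-k^{\ar(R)}\bigr).
    \]
    A \emph{$k$-type} is a set of $k$-atoms. For distinct elements $v_0,\dots,v_k$ of a structure $\mathbb A$, we say that $v_0$ \emph{realizes} the $k$-type $T$ over $v_1,\dots,v_k$ if, for every $k$-atom,
    \[
        (v_{i_1},\dots,v_{i_a})\in R^{\mathbb A}\iff (R,(i_1,\dots,i_a))\in T.
    \]
    A structure with at least $k$ elements satisfies the \emph{extension axioms} $\EA_k$ if every $k$-type is realized over every sequence of $k$ distinct elements.

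    A $t$-hypergraph with at least $k$ vertices satisfies $\EA_k$ if, for every $k$-set $S$ of vertices and every family $\mathcal T\subseteq\binom{S}{t-1}$, some vertex outside $S$ forms a hyperedge with each member of $\mathcal T$ and with no other member of $\binom{S}{t-1}$.
\end{definition}

Note that $\EA_k$ implies $\EA_j$ for $0\le j\le k$, since $j$ elements can be padded to $k$ elements.

\paragraph*{Small non-divisors}
The following well-known lemma supplies our moduli. The proof is the integral argument of Gelfond and Shnirelman, also used by Nair~\cite{Nair}.

\begin{lemma}\label{lemNonDivisor}
    For every integer $D\ge1$, some positive integer $q\le\log D+3$ does not divide $D$.
\end{lemma}
\begin{proof}
    Let $m=\lfloor\frac12\log D\rfloor+1$, so that $4^m>D$. Since $0<x(1-x)\le\frac14$ for $0<x<1$, the number
    \[
        D\int_0^1x^m(1-x)^m\,dx=\sum_{j=0}^m(-1)^j\binom mj\frac{D}{m+j+1}
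    \]
    lies strictly between $0$ and $1$. So one of the denominators does not divide $D$, and each is at most $2m+1\le\log D+3$.
\end{proof}

\subsection{Relational structures}

\begin{theorem}\label{thmStructure}
    Fix a signature $\sigma$, and let $n\ge2$ and $k\ge1$ satisfy
    \begin{equation}\label{equSize}
        2^{b(k)}\cdot\bigl(6k^2\lceil\log n\rceil\bigr)^{k+2}\le n.
    \end{equation}
    Then there is a $\sigma$-structure $\mathbb A$ on $[n]$ that satisfies $\EA_k$. Given $n$ and $k$, membership of a tuple in a relation of $\mathbb A$ can be decided in time $(\log n)^{O(1)}$.
\end{theorem}

\begin{proof}
    Put $L=k^2+k+1$ and $Q=6k^2\lceil\log n\rceil$, so that $L\le Q\le n$. A \emph{label} is a tuple $(q,s_1,\dots,s_k,T)$ consisting of a modulus $q\in\{L,\dots,Q\}$, numbers $s_1,\dots,s_k\in[Q]$, and a $k$-type $T$. There are $N\le Q^{k+1}2^{b(k)}$ labels. Number them lexicographically from $0$ to $N-1$, and give $v\in[n]$ the label with number $\lfloor(v-1)/L\rfloor\bmod N$. By \eqref{equSize} we have $LN\le n$, so every label is carried by a block of $L$ consecutive integers.

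    An element $v$ with label $(q,s_1,\dots,s_k,T)$ gives names to some elements. It sets $\name_v(v)=0$. For $u\ne v$, it lets $\name_v(u)$ be the least $i\in[k]$ with $u\equiv s_i\pmod q$, if there is one. We say that $v$ \emph{sees} $u$ if $\name_v(u)$ is defined. The structure $\mathbb A$ is given by one rule:
    \begin{quote}
        A tuple $(u_1,\dots,u_a)$ belongs to $R^{\mathbb A}$ if and only if one of its entries $v$ sees all of its entries and has the atom
        \[
            \bigl(R,(\name_v(u_1),\dots,\name_v(u_a))\bigr)
        \]
        in the type of its label.
    \end{quote}

    \paragraph*{Correctness}
    Let $v_1,\dots,v_k\in[n]$ be distinct and let $T$ be a $k$-type. Apply Lemma~\ref{lemNonDivisor} to
    \[
        D=L!\cdot\prod_{i<j}|v_i-v_j|\le n^{L+\binom k2}\le n^{3k^2}.
    \]
    We get a non-divisor $q\le3k^2\log n+3\le Q$. As $q$ divides neither $L!$ nor any of the differences, we have $q>L$, and $v_1,\dots,v_k$ are distinct modulo $q$. Choose $s_i\in[q]$ with $s_i\equiv v_i\pmod q$, and let $B$ be a block of $L$ consecutive integers labeled $(q,s_1,\dots,s_k,T)$.

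    The modulus of every label is at least $L$, so each of its residue classes meets $B$ at most once. Hence each $v_i$ sees at most $k+1$ elements of $B$: one in each of $k$ residue classes, and possibly itself. Since $k(k+1)<L$, there is a $v_0\in B$ that none of $v_1,\dots,v_k$ sees. Every element sees itself, so $v_0$ differs from all of them. By the choice of its label, $\name_{v_0}(v_i)=i$ for $0\le i\le k$.

    Now take any $k$-atom $(R,(i_1,\dots,i_a))$. The tuple $(v_{i_1},\dots,v_{i_a})$ contains $v_0$, so $v_0$ is the one and only entry that sees all entries. By the rule, the tuple lies in $R^{\mathbb A}$ exactly when $(R,(i_1,\dots,i_a))\in T$. Thus $v_0$ realizes $T$.

    \paragraph*{Run time}
    By \eqref{equSize}, both $k$ and $b(k)$ are at most $\log n$. Writing types as strings of $b(k)$ bits, we obtain the label of an element by $O(k)$ divisions of $O(\log n)$-bit numbers. Applying the rule to a tuple takes $O(k)$ further divisions and a constant number of lookups in these strings.
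\end{proof}

\subsection{Graphs, hypergraphs, and the choice of $k$}

For a given signature, let $\kappa(n)$ be the largest $k\ge1$ satisfying \eqref{equSize}. Set $\kappa(n)=0$ if there is none or if $n=1$. For $t$-hypergraphs, use the signature with a single $t$-ary relation.

\begin{corollary}\label{corAllN}
    For every signature of maximum arity $r$, one can construct in time $n^r(\log n)^{O(1)}$ a structure on $[n]$ that satisfies $\EA_k$ for all $1\le k\le\kappa(n)$. Here
    \[
        \kappa(n)=
        \begin{cases}
            \Omega(\log n/\log\log n) & \text{if } r\le2,\\
            \Omega\bigl((\log n)^{1/(r-1)}\bigr) & \text{if } r\ge3.
        \end{cases}
    \]
    The same holds for $t$-hypergraphs with $r=t$, and in particular for graphs.
\end{corollary}

\begin{proof}
    The left side of \eqref{equSize} increases with $k$, and $\kappa(n)\le\log n$, so we find $\kappa(n)$ in polylogarithmic time by trying $k=1,2,\dots$ in turn. If $\kappa(n)=0$, output empty relations. Otherwise, evaluate all $O(n^r)$ tuples using Theorem~\ref{thmStructure} with $k=\kappa(n)$. For $k\le\log n$, the logarithm of the left side of \eqref{equSize} is $O(k^{r-1}+k\log\log n)$, which gives the bounds on $\kappa(n)$.

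    For $t$-hypergraphs, build the structure with one $t$-ary relation $R$, and make a $t$-set a hyperedge if some ordering of it lies in $R$. Given $S=\{v_1,\dots,v_k\}$ and $\mathcal T\subseteq\binom S{t-1}$, any element realizing the type
    \[
        \bigl\{(R,(0,i_1,\dots,i_{t-1})) : \{v_{i_1},\dots,v_{i_{t-1}}\}\in\mathcal T\bigr\}
    \]
    forms hyperedges with exactly the required members of $\binom S{t-1}$.
\end{proof}

This contains Theorems 8 and 9 of~\cite{DTF}. They ask for $\EA_k$ for all positive $k\le(\log\log n)/c$, with $c$ a constant, in time $O(n^3)$ for graphs and $O(n^c)$ for structures. Indeed, $\kappa(n)\ge\log\log n$ from some $n_0$ on, and for $c$ large enough there is no such $k$ when $n<n_0$.

Although it is not needed for pseudorandomness, we record that little room for improvement remains in higher arities.

\begin{observation}\label{obsOptimal}
    Let $\sigma$ have maximum arity $r\ge3$, let $n$ be sufficiently large, and suppose that some $n$-element $\sigma$-structure satisfies $\EA_k$. Then $k\le\kappa(n)+O(\log\log n)$ if $r=3$, and $k\le\kappa(n)+1$ if $r\ge4$.
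\end{observation}
\begin{proof}
    Let $K$ be the largest integer with $b(K)\le\log n$. Different types over the same elements need different realizations, so $k\le K$. The polynomial $b$ has degree $r-1$ and nonnegative coefficients. Hence $\log n=\Theta(K^{r-1})$, and for $1\le d\le K/2$,
    \[
        \log n-b(K-d)\ge b(K)-b(K-d)=\Omega(dK^{r-2}).
    \]
    At $K-d$, the second factor in \eqref{equSize} has logarithm $O(K\log K)$. So $K-d$ satisfies \eqref{equSize} for some $d=O(\log K)$ if $r=3$, and for $d=1$ if $r\ge4$.
\end{proof}

\subsection{From extension axioms to pseudorandomness}

The last step is the usual proof of the zero-one law, and here we follow~\cite{DTF}. The next two lemmas hold for $\sigma$-structures and for $t$-hypergraphs alike. Their short proofs are in Appendices~\ref{appRandom} and~\ref{appEquivalent}.

\begin{lemma}\label{lemRandom}
    For fixed $k$, a random structure on $[n]$ violates $\EA_k$ with probability $\negl(n)$.
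\end{lemma}

\begin{lemma}\label{lemEquivalent}
    For every \textnormal{LFP} sentence $\varphi$ there is a $k\ge1$ such that, whenever $\mathbb A$ and $\mathbb B$ both satisfy $\EA_k$, the structures $(\mathbb A,\mathbb X)$ and $(\mathbb B,\mathbb X)$ agree on $\varphi$ for every advice structure $\mathbb X$.
\end{lemma}

We now have the theorem of Dreier and Tucker-Foltz.

\begin{theorem}\label{thmMain}
    For every signature $\sigma$, a deterministic algorithm computes from $n$, in time polynomial in $n$, a $\sigma$-structure $\mathbb A_n$ on $[n]$ such that $(\mathbb A_n)$ is pseudorandom for \textnormal{FO} and \textnormal{LFP}. The same holds for graphs and for $t$-hypergraphs.
\end{theorem}
\begin{proof}
    Take $\mathbb A_n$ from Corollary~\ref{corAllN}. Given an LFP sentence $\varphi$, take $k$ from Lemma~\ref{lemEquivalent}. Since $\kappa(n)\to\infty$, the structure $\mathbb A_n$ satisfies $\EA_k$ for all large $n$. For these $n$, the structures $(\mathbb A_n,\mathbb X_n)$ and $(\mathbb B_n,\mathbb X_n)$ can disagree on $\varphi$ only if the random structure $\mathbb B_n$ violates $\EA_k$. By Lemma~\ref{lemRandom}, this has negligible probability. FO is a fragment of LFP, so it is covered as well.
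\end{proof}

\section{Conclusion}

Pseudorandom structures for FO and LFP can be defined by one arithmetic rule, in which each element looks at only $k$ residue classes. For maximum arity at least three, the rule reaches asymptotically the largest possible $k$. For binary signatures it falls short of the counting bound $O(\log n)$ by a factor of order $\log\log n$. Paley graphs attain the order $\log n$ by means of character sums~\cite{BEH,BT}, and we leave open whether an equally short pigeonhole argument can do so.

\appendix

\section{Proof of Lemma \ref{lemRandom}}\label{appRandom}

Let $b=b(k)$ for $\sigma$-structures. For $t$-hypergraphs let $b=\binom k{t-1}$, with the families $\mathcal T$ playing the role of types. Fix distinct $v_1,\dots,v_k$ and a type. Each of the other $n-k$ elements realizes this type with probability $2^{-b}$. These events are independent, because every tuple or hyperedge relevant to $v_0$ has $v_0$ as its only element outside $\{v_1,\dots,v_k\}$. Summing over all choices of elements and types, $\EA_k$ fails with probability at most
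\[
    n^k\cdot2^b\cdot(1-2^{-b})^{n-k}=\negl(n).
\]
This proves the lemma.\qed

\section{Proof of Lemma \ref{lemEquivalent}}\label{appEquivalent}

Take $k$ from Theorem~\ref{thmPebble}. Let $\mathcal I$ consist of all maps $f\cup\mathrm{id}_Y$ of size at most $k$, where $f$ is a partial isomorphism from $\mathbb A$ to $\mathbb B$ and $Y$ is a set of elements of $\mathbb X$. No tuple in a relation of a disjoint union meets both parts, so these maps are partial isomorphisms from $(\mathbb A,\mathbb X)$ to $(\mathbb B,\mathbb X)$. The family $\mathcal I$ contains the empty map and is closed under restriction.

Consider a member of size less than $k$, where $f$ has domain $\{v_1,\dots,v_j\}$, and an element $v$ that it does not yet cover. If $v$ lies in $\mathbb X$, add it to $Y$. If $v$ lies in $\mathbb A$, it realizes some type over $v_1,\dots,v_j$. Since $\mathbb B$ satisfies $\EA_j$, some element $w$ realizes the same type over $f(v_1),\dots,f(v_j)$, and we extend $f$ by $v\mapsto w$. The case where $v$ lies in $\mathbb B$ is symmetric. Thus Theorem~\ref{thmPebble} applies.\qed

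\end{document}
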